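\documentclass[12pt,a4paper]{article}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mb}[1]{\boldsymbol{#1}}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathcal X}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\w}[1]{\langle #1\rangle}
\newcommand{\uo}{\mathring u}

\title{Global solvability and blow-up for fragmentation--coagulation processes with mass-dependent advection or diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study the continuous fragmentation--coagulation equation for particles whose motion in space depends on their mass $m$. We first show that, if fragmentation dominates coagulation, the problem has local classical solutions for any mass-dependent advection or diffusion. We then ask when solutions are global. Let the diffusion coefficient be bounded, merely measurable in $m$ and at least of order $(1+m)^{-\theta}$, and let the coagulation kernel be at most of order $(1+m+s)^\la$. We prove global solvability in every dimension, for large data and any polynomially bounded fragmentation rate, if $\la+\theta<1$, and also if $\theta=0$ and $\la=1$. In dimensions $N\ge2$ the threshold is sharp: for $\la+\theta>1$ we construct solutions that blow up in finite time. With mass-dependent advection, blow-up occurs already for a bounded kernel.
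\end{abstract}

\section{Introduction}
\subsection{Fragmentation and coagulation processes}
Polymers, aerosols and animal groups consist of clusters that merge and break up. In a homogeneous medium, the long-time solvability of the corresponding kinetic equation is decided by the growth of the rates. Coagulation kernels of at most linear growth cannot carry mass to infinitely large clusters in finite time, and sufficiently fast fragmentation extends this to faster growing kernels, see \cite{BLL,ELMP}. If the clusters also move, and their mobility depends on their size, then a second type of singularity becomes possible. Mobile clusters can be converted into slow ones in a small region, where the mass then accumulates. This paper identifies the growth rates at which this can happen.

\subsection{The model}
Let $u(t,x,m)$ be the density of clusters of mass $m\in\R_+$ at $x\in\Omega\subseteq\R^N$. We consider
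\begin{equation}\label{eq}
\p_tu=L_mu+\mc Fu+\mc Cu,\qquad u(0)=\uo,
\end{equation}
where $L_m$ is either the advection operator $-\omega(x,m)\cdot\nabla_x$ or the diffusion operator $\nabla_x\cdot(d(x,m)\nabla_x)$. With $t$ and $x$ suppressed,
\begin{align*}
\mc Fu&=\mc Au+\mc Bu=-a(m)u(m)+\int_m^\infty b(m,s)a(s)u(s)\,ds,\\
\mc Cu&=\bar{\mc C}(u,u),\quad \bar{\mc C}(u,v)=\frac12\int_0^mk(m-s,s)u(m-s)v(s)\,ds-u(m)\int_0^\infty k(m,s)v(s)\,ds .
\end{align*}
The fragmentation rate $a$, the fragmentation kernel $b$ and the coagulation kernel $k$ may depend on $x$, and $k$ also on $t$. We write $\w m=1+m$.

Banasiak and Majozi \cite[Theorem 4.5]{BM} constructed local classical solutions of \eqref{eq} when $k\lesssim\w m^q\w s^q$ and $a\gtrsim m^\gamma$ with $\gamma>q$. They needed $L_m$ to be independent of $m$, and left open both the removal of this assumption and global solvability. For bounded rates, global solutions were found in \cite{Am,AW} if $N=1$, if $d$ is independent of $m$, or if the data are small and there is no fragmentation.

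To compare the other results, suppose that $d\gtrsim\w m^{-\theta}$ and $k\lesssim(1+m+s)^\la$. Hammond and Rezakhanlou \cite{HR} and Rezakhanlou \cite{R1,R2} bounded the moments of solutions in $\R^N$ under conditions corresponding to $\la+\theta<1$. Their $d$ is independent of $x$, and is non-increasing or satisfies a weaker regularity condition in $m$. For discrete masses, duality gives mass conservation for sublinear kernels \cite{CDF}, and regularity if $d$ has a positive limit at infinity \cite{BDF,Br}. The closest works are two recent ones. Shindin \cite{Sh} obtained local solutions in $\R^N$ when the degeneracy of $d$ is controlled by $a$, and global ones for non-increasing $d=d(m)\asymp\w m^{-\theta}$ and $a\asymp\w m^\gamma$. For $N\ge2$ his conditions force $\la<\gamma<1-\theta$ and $\theta<2\gamma/N$. Bouton \cite{Bo} treated discrete masses with an arbitrary $d(m)$ between two positive constants, and reached $\la=1$ for $N\le2$. For $N=3,4$ he requires decaying rates. Thus, for general $d$ and $N\ge3$, global classical solvability was open even for bounded kernels.

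We first prove the theorem of \cite{BM} without any restriction on the dependence of the transport on $m$ (Theorem \ref{local}). Our main result, Theorem \ref{global}, is that in the diffusion case the solutions are global in every dimension if
\[
\la+\theta<1,\qquad\text{or}\qquad\theta=0\ \text{ and }\ \la=1.
\]
Here $d$ may depend on $x$ and needs no monotonicity or continuity in $m$. The fragmentation rate may have any polynomial growth, or vanish. Conversely, if $N\ge2$ and $\la+\theta>1$, then blow-up can occur (Theorem \ref{blow}). With time-dependent kernels it occurs for every polynomially bounded fragmentation rate, and with time-independent ones if $a\lesssim\w m^{\bar\gamma}$ and $\bar\gamma<\la+\theta-1$. For mass-independent transport, the solutions of \cite{BM} are global if $\la<1+\gamma$ and $a$ is polynomially bounded. For mass-dependent advection they need not be global even if $k$ is bounded (Theorem \ref{adv}). We do not settle the borderline case $\la+\theta=1$ with $\theta>0$ and $N\ge2$.

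Several of our tools have a history. The boundedness of the potential of the mass density, and its use in moment estimates, come from \cite{HR}. A small gain over the scaling-critical estimate, as in our Lemma \ref{barrier}, underlies the theory of quadratic reaction--diffusion systems \cite{FMT} and is used in \cite{Bo}. Induction on the cluster size goes back to \cite{Wr}. Blow-up caused by unequal diffusivities in systems with control of mass was discovered by Pierre and Schmitt \cite{PS}. The main new step is an induction over dyadic ranges of mass, each examined on its own time scale, in which the losses turn out to be summable.

Section \ref{prel} collects the assumptions and the heat kernel bounds. Local solvability is proved in Section \ref{secloc}. Sections \ref{secglob} and \ref{secblow} deal with global solvability and blow-up for diffusion, and Section \ref{secadv} with advection.

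\section{Mathematical preliminaries}\label{prel}
\subsection{Spaces}
Let $X=C(\overline\Omega)$ if $\Omega$ is bounded and $X=C_0(\R^N)$ if $\Omega=\R^N$. We denote by $\|\cdot\|_1$, $\|\cdot\|_\infty$ and $(\cdot,\cdot)$ the Lebesgue norms and the $L_2$ product on $\Omega$, and put
\[
\X_r=L_1(\R_+,X,\w m^rdm),\qquad \X_\infty=\bigcap_{r\ge0}\X_r .
\]
Continuity in $\X_\infty$ means continuity in every $\X_r$. The subscript $+$ marks positive cones.

\subsection{Assumptions}
The following two assumptions are in force throughout.
\begin{description}
\item[(A1)] For a.e.\ $m$, $L_m$ generates a positive $C_0$-semigroup of contractions $S_m(t)$ on $X$, and $[S(t)f](m)=S_m(t)f(m)$ defines a $C_0$-semigroup on each $\X_r$. Its generator is denoted by $\mb T_0$.
\item[(A2)] $0\le a\in L_{\infty,loc}(\R_+,C_b(\overline\Omega))$. The functions $b,k\ge0$ are measurable, and continuous in $x\in\overline\Omega$ and in $(t,x)$, respectively. The kernel $k$ is symmetric in $m,s$. Moreover, $b=0$ for $m>s$, and
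\[
\int_0^smb(x,m,s)\,dm=s,\qquad b(x,m,s)\le\beta(m,s),\qquad\int_0^s\beta(m,s)\,dm\le\beta_0\w s^l,\quad l\ge0 .
\]
\end{description}
Assumption (A1) is verified in \cite[Theorem 4.4]{BM} for Neumann diffusion, and for divergence-free fields $\omega$ on $\R^N$ that are Lipschitz in $x$ and uniformly continuous in $m$. Strong fragmentation is expressed by
\begin{description}
\item[(S)] There are $\alpha\in L_{\infty,loc}(\R_+)$, $M\ge1$, $a_0>0$ and $0\le q<\gamma$ such that $\alpha(m)\le a(x,m)\le M\alpha(m)$, $\alpha(m)\ge a_0m^\gamma$ for large $m$, $k\le k_0\w m^q\w s^q$, and
\[
\lim_{r\to\infty}\limsup_{s\to\infty}s^{-r}\int_0^sm^r\beta(m,s)\,dm=0 .
\]
\end{description}
The last condition follows from the equi-integrability assumed in \cite{BM}, see Proposition 3.3 there. For the global theory we use
\begin{description}
\item[(P)] $a\le a_1\w m^{\bar\gamma}$ and $k\le k_0(1+m+s)^\la$, where $\bar\gamma,\la\ge0$.
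\item[(D)] $\Omega$ is bounded and connected with $C^2$ boundary, and $L_m=\nabla\cdot(d(x,m)\nabla)$ with the Neumann condition. The map $m\mapsto d(\cdot,m)\in C^1(\overline\Omega)$ is measurable and, for some $\kappa\ge1$ and $\theta\ge0$,
\[
\kappa^{-1}\w m^{-\theta}\le d(x,m)\le\kappa,\qquad|\nabla_xd(x,m)|\le\kappa\,d(x,m).
\]
\end{description}
Under (P), $\mc F$ and $\mc C$ act continuously in $\X_\infty$. A \emph{regular solution} on $[0,T)$ is then a function $u\in C([0,T),\X_{\infty,+})$ such that
\begin{equation}\label{duh}
u(t)=S(t)\uo+\int_0^tS(t-t')f(t')\,dt',\qquad f:=\mc Fu+\mc Cu .
\end{equation}
For any polynomially bounded weight $\phi$ we have
\begin{equation}\label{weak}
\begin{split}
\int\phi f\,dm={}&\int a(m)u(m)\Big[\int_0^m\phi(s)b(s,m)\,ds-\phi(m)\Big]dm\\
&+\iint_{s<m}k\,[\phi(m+s)-\phi(m)-\phi(s)]\,u(m)u(s)\,ds\,dm .
\end{split}
\end{equation}

\subsection{Heat kernels}
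Assume (D). Let $g_t$ be the Gauss--Weierstrass kernel, and let $P_t$ be the Neumann heat semigroup, with kernel $p_t$. Put $\bar d(m)=\max_xd(x,m)$. By (D), $d/\bar d$ is bounded below by a constant independent of $m$. Hence, for $0<t\le T$ and uniformly in $m$, the kernel of $S_m(t)$ satisfies
\begin{equation}\label{gauss}
S_m(t,x,y)+t|\p_tS_m(t,x,y)|\le Cg_{C\bar d(m)t}(x-y),
\end{equation}
see \cite[Theorem 3.2.9]{Da} and \cite[Chapter 6]{Ou}. By \cite{GS} and \cite[Theorem 1.1]{WY},
\begin{equation}\label{two}
C^{-1}g_{t/C}(x-y)\le p_t(x,y)\le Cg_{Ct}(x-y),\qquad|\nabla_xp_t(x,y)|\le Ct^{-1/2}g_{Ct}(x-y),
\end{equation}
where the first two bounds hold for $t\le T$ and the last one for all $t>0$. Since also $p_t\asymp1$ for $t\ge1$, there is $A\ge1$ such that, for all $\varphi\ge0$, $t>0$ and $t'\ge At$,
\begin{equation}\label{harn}
|\nabla P_t\varphi|\le At^{-1/2}P_{At}\varphi,\qquad P_t\varphi\le A(t'/t)^{N/2}P_{t'}\varphi .
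\end{equation}
We measure the concentration of a function $v\ge0$ by
\[
[v]_\delta=\sup_{0<t\le1}t^{1-\delta}\|P_tv\|_\infty,\qquad0\le\delta\le1 .
\]

\section{Local solvability}\label{secloc}
In this section we assume (S). No information on the transport beyond (A1) is used.

\subsection{The transport--fragmentation problem}
By \cite[Propositions 3.1 and 3.2]{BM}, $\mb T=\mb T_0+\mc A$, with domain $D_r=\{f\in D(\mb T_0):af\in\X_r\}$, generates a positive semigroup $G_{\mb T}$ in $\X_r$, and
\begin{equation}\label{abs}
\|[G_{\mb T}(t)f](m)\|_\infty\le e^{-\alpha(m)t}\|f(m)\|_\infty .
\end{equation}

\begin{proposition}\label{lin}
There is $r_1\ge2$ such that, for $r\ge r_1$, the operator $(\mb K,D_r)=(\mb T+\mc B,D_r)$ generates a positive $C_0$-semigroup $G_{\mb K}$ in $\X_r$, and
\begin{equation}\label{smooth}
\|G_{\mb K}(t)f\|_{\X_{r+\sigma}}\le C_rt^{-\sigma/\gamma}\|f\|_{\X_r},\qquad0<t\le1,\quad0\le\sigma\le\gamma .
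\end{equation}
\end{proposition}
\begin{proof}
Since $\w m^r\le C_r+2m^r$, (A2) and (S) give $r_1>\max\{2,l\}$ such that, for each $r\ge r_1$,
\begin{equation}\label{half}
\int_0^s\w m^r\beta(m,s)\,dm\le\frac1{2M}\w s^r\quad\text{for all large }s .
\end{equation}
Put $\|f\|_*=\int(\mu+\alpha(m))\|f(m)\|_\infty\w m^rdm$. If $\mu\ge1$ is large, then \eqref{half} and \eqref{abs} yield
\[
\|\mc Bf\|_{\X_r}\le\tfrac12\|f\|_*,\qquad\int_0^\infty e^{-\mu t}\|G_{\mb T}(t)f\|_*\,dt\le\|f\|_{\X_r}.
\]
Thus $\mc B$ is a Miyadera--Voigt perturbation of $\mb T-\mu$, and $\mb K$ is a generator \cite[Corollary III.3.16]{EN}. Its resolvent is the sum of a Neumann series of positive operators, so $G_{\mb K}$ is positive. The semigroups for different $r$ are consistent, because their generators are.

For $f\in D_r$, let $I=\int_0^1e^{-\mu t}\|G_{\mb K}(t)f\|_*dt<\infty$. The Duhamel formula and the two inequalities above give $I\le\|f\|_{\X_r}+I/2$. The norm of $\X_{r+\gamma}$ is dominated by $\|\cdot\|_*$, and $G_{\mb K}$ is bounded in $\X_{r+\gamma}$ on $[0,1]$. Hence, for $f\in D_{r+\gamma}$ and $t\le1$,
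\[
t\|G_{\mb K}(t)f\|_{\X_{r+\gamma}}\le C\int_0^t\|G_{\mb K}(t')f\|_{\X_{r+\gamma}}dt'\le C\|f\|_{\X_r}.
\]
Density gives \eqref{smooth} for $\sigma=\gamma$, and H\"older's inequality gives the remaining cases.
\end{proof}

\subsection{The full equation}
\begin{theorem}\label{local}
Assume (S), and let $p\ge r_1$, $r=p+q$ and $\uo\in\X_{r,+}$. Then the equation
\begin{equation}\label{mild}
u(t)=G_{\mb K}(t)\uo+\int_0^tG_{\mb K}(t-t')\,\mc Cu(t')\,dt'
\end{equation}
has a unique maximal solution $u\in C([0,\tau_{\max}),\X_r)$. It is nonnegative, and it is unbounded in $\X_r$ if $\tau_{\max}<\infty$. It is continuous in $\X_\infty$ for $t>0$, and for $t\ge0$ if $\uo\in\X_\infty$. If $k$ is independent of $t$ and $\uo\in D_p$, then
$u\in C^1((0,\tau_{\max}),\X_r)\cap C((0,\tau_{\max}),D_p)$, and $u$ solves \eqref{eq} classically in $\X_p$.
\end{theorem}
\begin{proof}
Let $\nu=q/\gamma<1$. By (S), $\bar{\mc C}:\X_r\times\X_r\to\X_p$ is bounded. By \eqref{smooth}, $G_{\mb K}(t):\X_p\to\X_r$ has norm at most $Ct^{-\nu}$. Hence the right-hand side of \eqref{mild} is a contraction on a ball in $C([0,\tau],\X_r)$, where $\tau$ and the radius $\varrho$ depend only on $\|\uo\|_{\X_r}$. Existence, uniqueness and the blow-up alternative follow.

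For positivity we use the standard device, as in \cite{BM}, of subtracting $k_0\varrho\w m^qu$ from $\mb Ku$ and adding it to $\mc Cu$. The proof of Proposition \ref{lin} gives a positive semigroup dominated by $G_{\mb K}$, whose generator has the same domain. The new nonlinearity is nonnegative on the positive part of the ball, so the new fixed point is nonnegative. It equals $u$, because both equations are equivalent to
\begin{equation}\label{integ}
u(t)=\uo+\mb K\int_0^tu\,dt'+\int_0^t\mc Cu\,dt'\quad\text{in }\X_p .
\end{equation}

If $u$ is continuous in $\X_{r'}$, $r'\ge r$, then $\mc Cu$ is continuous in $\X_{r'-q}$. Fix $\sigma\in(q,\gamma)$ and restart \eqref{mild} at any positive time, or at $0$ if $\uo\in\X_\infty$. Then \eqref{smooth} gives continuity in $\X_{r'-q+\sigma}$, and we can iterate.

Finally, let $k$ be independent of $t$ and $\uo\in D_p$. The quotient $z_h=(u(\cdot+h)-u)/h$ satisfies
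\[
z_h(t)=G_{\mb K}(t)z_h(0)+\int_0^tG_{\mb K}(t-t')\big[\bar{\mc C}(z_h,u(\cdot+h))+\bar{\mc C}(u,z_h)\big](t')\,dt',
\]
and $z_h(0)\to\mb K\uo+\mc C\uo$ in $\X_p$ as $h\downarrow0$. On a compact time interval, this linear equation is uniformly contractive in the norm $\sup_te^{-\mu t}t^\nu\|z(t)\|_{\X_r}$ if $\mu$ is large. So $z_h$ converges in this norm, and $u\in C^1((0,\tau_{\max}),\X_r)$. Since $\mb K$ is closed, we can now differentiate \eqref{integ}, which gives the remaining assertions.
\end{proof}

If (P) also holds, then \eqref{integ} shows that $u$ is a regular solution from any positive time on, and from time $0$ if $\uo\in\X_\infty$.

\section{Global solvability in the diffusion case}\label{secglob}
We assume (P), (D) and one of the following conditions:
\begin{enumerate}
\item[(i)] $\la+\theta<1$;
\item[(ii)] $\la+\theta=1$, and either $\theta=0$ or $N=1$;
\item[(iii)] $d$ is independent of $m$ (we then take $\theta=0$), (S) holds and $\la<1+\gamma$.
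\end{enumerate}
Let $u$ be a regular solution on $[0,T)$, $T<\infty$. Constants may depend on $T$, $\Omega$, the norms of $\uo$ and the bounds in the assumptions, but not otherwise on $u$ or on the coefficients. We put $R=\bar\gamma+l+\la+1$ and
\[
M_r=\int m^ru\,dm,\qquad\rho=M_1,\qquad\Phi=\int m\,d(\cdot,m)\,u\,dm .
\]
In $L_2(\Omega)$ the operators $L_m=d\Delta+\nabla d\cdot\nabla$ are self-adjoint on the domain $D(\Delta)$ of the Neumann Laplacian, and are uniformly bounded from $D(\Delta)$ to $L_2$. Thus, for $\psi$ that is $C^1$ in time with values in $L_2$ and continuous with values in $D(\Delta)$,
\begin{equation}\label{test}
\frac d{dt}\int\phi\,(u,\psi)\,dm=\int\phi\,(u,\p_t\psi+L_m\psi)\,dm+\Big(\int\phi f\,dm,\psi\Big).
\end{equation}
In particular, the total mass $\|\rho(t)\|_1$ is constant.

\subsection{Concentration of mass}
Let $c_0=4\kappa\sqrt A$. For $0<\sigma\le c_0^{-2}$ define
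\[
\Gamma=\int_0^\sigma(1+c_0\sqrt t)P_t\,dt,\qquad V=\Gamma\rho .
\]

\begin{lemma}\label{pot}
We have $\p_tV\le-\Phi+C_\sigma$ and $L_mV\le-d\rho+C_\sigma$. Consequently, $V\le C_\sigma$ and $[\rho(t)]_0\le C$ on $[0,T)$.
\end{lemma}
\begin{proof}
Let $\varphi\ge0$. Since $1+c_0\sqrt\sigma\le2$, integration by parts and \eqref{harn} give
\[
\Delta\Gamma\varphi\le2P_\sigma\varphi-\varphi-\frac{c_0}2\int_0^\sigma t^{-1/2}P_t\varphi\,dt,\qquad
\kappa|\nabla\Gamma\varphi|\le\frac{c_0}2\int_0^{A\sigma}t^{-1/2}P_t\varphi\,dt .
\]
For $t\ge\sigma$, $P_t\varphi\le C_\sigma\|\varphi\|_1$. Therefore
\begin{equation}\label{LG}
L_m\Gamma\varphi\le d\,(\Delta\Gamma\varphi+\kappa|\nabla\Gamma\varphi|)\le-d\varphi+C_\sigma\|\varphi\|_1 .
\end{equation}
Taking $\varphi=\rho$ gives the second inequality. The operators $L_m\Gamma$ are uniformly bounded in $L_2$. So \eqref{test}, with $\phi=m$ and $\psi=\Gamma\varphi$, shows that $V$ is $C^1$ with values in $L_2$, and by \eqref{LG},
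\[
(\p_tV,\varphi)\le-(\Phi,\varphi)+C_\sigma\|\varphi\|_1 .
\]
This is the first inequality, and it implies $V\le C_\sigma$. Finally, by \eqref{harn}, $V\ge\int_{At}^{2At}P_{t'}\rho\,dt'\ge c\,tP_t\rho$ if $2At\le\sigma$. With $\sigma=c_0^{-2}$, and by the contractivity of $P_t$, this bounds $[\rho]_0$.
\end{proof}

On a range of masses where the diffusion does not degenerate, the exponent can be improved. Put $d_0=2^{-\theta}/\kappa$.

\begin{lemma}\label{barrier}
There is $\delta_0\in(0,1)$ with the following property. Let $\phi\ge0$ be a polynomially bounded weight such that $d(\cdot,m)\ge d_0$ whenever $\phi(m)>0$. Put $n=\int\phi u\,dm$, and suppose that $\int\phi f\,dm\le C_1n+w$ on $[0,T']$, where $w\ge0$ and $T'<T$. Then
\[
\sup_{t\le T'}[n]_{\delta_0}\le Ce^{C_1T}\Big(\|n(0)\|_\infty+\sup_{t\le T'}\|n\|_1+\sup_{t\le T'}[w]_0\Big).
\]
\end{lemma}
\begin{proof}
Let $h$ be the continuous function that vanishes on $[0,d_0/2]$, is linear on $[d_0/2,d_0]$, equals $1$ on $[d_0,2\kappa]$ and equals $(2\kappa/z)^2$ for $z\ge2\kappa$. For $\varphi\ge0$ with $\|\varphi\|_1=1$, put
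\[
\Psi(s)=s^{1-\delta}\int_0^\infty h(z)P_{sz}\varphi\,dz,\qquad W(s)=\int_{2\kappa}^\infty h(z)P_{sz}\varphi\,dz .
\]
Substituting $t=sz$, differentiating and integrating by parts, we find
\[
\p_s\Psi-d\Delta\Psi=s^{-\delta}\int_0^\infty\big[(d-z)h'(z)-\delta h(z)\big]P_{sz}\varphi\,dz .
\]
If $d_0\le d\le\kappa$, then $(d-z)h'\ge0$ for all $z$, and $(d-z)h'\ge h$ for $z\ge2\kappa$. Moreover,
\[
\int_0^\infty hP_{sz}\varphi\,dz+\int_0^\infty hP_{Asz}\varphi\,dz\le CW(s).
\]
For the parts with $z\le2\kappa$, this follows by comparison with $P_{sz'}\varphi$, $z'\in[2\kappa A^2,4\kappa A^2]$, using \eqref{harn}. For the rest it follows by a change of variables. By \eqref{harn} again, $|\nabla\Psi|\le Cs^{1/2-\delta}W$. Hence, if $\phi(m)>0$,
\[
\p_s\Psi-L_m\Psi\ge s^{-\delta}(1-C\delta-C\sqrt s)\,W\ge0
\]
for $s\le2s_0$, once we fix $\delta=\delta_0$ and $s_0\le1/2$ small enough.

Let $\tau\le s_0$, $t_1\le T'$ and $t_0=\max\{0,t_1-s_0\}$. Using $\psi=e^{-C_1t}\Psi(\tau+t_1-t)$ in \eqref{test}, we get
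\[
e^{-C_1T}(n(t_1),\Psi(\tau))\le(n(t_0),\Psi(\tau+t_1-t_0))+\int_{t_0}^{t_1}(w(t),\Psi(\tau+t_1-t))\,dt .
\]
The first term on the right is at most $C\|n(0)\|_\infty$ if $t_0=0$, and at most $C\|n(t_0)\|_1$ otherwise. Since $h$ vanishes near $0$, we have $(w,\Psi(s))\le Cs^{-\delta_0}[w]_0$, which is integrable in $s$. By \eqref{harn}, $\Psi(\tau)\ge c\tau^{1-\delta_0}P_\tau\varphi$. Taking the supremum over $\varphi$ bounds $\tau^{1-\delta_0}\|P_\tau n(t_1)\|_\infty$. For $s_0\le\tau\le1$ the bound follows by contractivity.
\end{proof}

We conclude that in each of the three cases there is $\delta\in[0,1]$ such that
\begin{equation}\label{delta}
\sup_{t<T}[\rho(t)]_\delta\le C,\qquad(\la+\theta)(1-\delta)<1 .
\end{equation}
In case (i) we take $\delta=0$. In case (ii) we take $\delta=\delta_0$ if $\theta=0$, by Lemma \ref{barrier} with $\phi=m$, and $\delta=1/2$ if $N=1$, by mass conservation. In case (iii) the maximum principle gives $\rho\le\|\rho(0)\|_\infty$, so we take $\delta=1$.

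\subsection{Integrated moments}
\begin{lemma}\label{mom}
For every $r\ge0$, $\sup_{t<T}\|M_r(t)\|_1\le C_r$.
\end{lemma}
\begin{proof}
Let $r\ge2$. For $\phi=m^r$, the fragmentation term in \eqref{weak} is nonpositive, and $(m+s)^r-m^r-s^r\le c_rm^{r-1}s$ for $s\le m$.

Consider cases (i) and (ii). Let $\bar V>0$ be an upper bound for $V$, and take $\psi=\bar V+V\in[\bar V,2\bar V]$ in \eqref{test}. For $\phi=m$, Lemma \ref{pot} gives $\frac d{dt}(\rho,\psi)\le-2(\rho,\Phi)+C_\sigma$, so that
\begin{equation}\label{L2}
\int_0^T(\rho,\Phi)\,dt\le C_\sigma .
\end{equation}
For $\phi=m^r$, we discard $-\Phi$ and keep only a part of $-d\rho$. This gives
\[
\frac d{dt}(M_r,\psi)\le C_\sigma\|M_r\|_1+\int_\Omega\iint_{s<m}\big[2c_r\bar Vk-m\,d(x,m)\big]m^{r-1}s\,u(m)u(s)\,ds\,dm\,dx .
\]
The bracket is at most $2c_r\bar Vk_0(1+2m)^\la-\kappa^{-1}m\w m^{-\theta}$. In case (i) this is negative for all $m$ larger than some $m_r$. In case (ii) we have $\delta>0$ in \eqref{delta}, so we may take $\bar V=C\sigma^\delta$, and the bracket is negative for $m\ge1$ if $\sigma$ is small enough. The remaining bounded range of $m$ contributes at most $C_r(\rho,\Phi)$, since there $m^{r-1}\le C_r\,m\,d$. Now \eqref{L2} and Gr\"onwall's lemma bound $\|M_r\|_1$.

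In case (iii), let $r\ge r_1$ be so large that $\int_0^ms^rb(s,m)ds\le m^r/2$ for $m\ge m_r$. Since $\rho$ is bounded and $\la-1<\gamma$,
\begin{equation}\label{strong}
\int m^rf\,dm\le C\int\w m^\la m^{r-1}u\,dm-\frac12\int_{m_r}^\infty a\,m^ru\,dm\le C_r\rho ,
\end{equation}
and we integrate over $\Omega$.

In all cases, \eqref{weak} with $\phi=1$ gives $\frac d{dt}\|M_0\|_1\le C(\|M_0\|_1+\|M_r\|_1)$ for $r\ge R$. This bounds $\|M_0\|_1$, and the intermediate moments follow.
\end{proof}

\subsection{Uniform estimates}
The bounds above concern integrals over $m$ at a fixed point $x$, whereas in $\X_r$ the supremum over $x$ is taken first. To connect the two, we take suprema over small balls. Let $Z\ge1$ be a large parameter. For $v\ge0$, extended by zero outside $\overline\Omega$, put
\[
v^\sharp(x)=\sup_{|y-x|\le1/Z}v(y).
\]
Let $I_0=[0,1)$ and $I_j=[2^{j-1},2^j)$ for $j\ge1$. For $v=v(x,m)\ge0$, put
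\[
|v|_j=\sup_{x\in\R^N}\int_{I_j}v(\cdot,m)^\sharp(x)\,dm .
\]

\begin{lemma}\label{blocks}
For $0<t\le T$, with constants independent of $j$ and $Z$,
\begin{align}
|S(t)v|_j&\le C(1+j)|v|_j,\label{b1}\\
|S(t)v|_j&\le C(2^{-j\theta}t)^{-N/2}\int_{I_j}\|v(m)\|_1\,dm,\label{b2}\\
|S(t)v|_j&\le C(1+j)(2^{-j\theta}t)^{\delta'-1}\Big[\int_{I_j}v\,dm\Big]_{\delta'}\quad\text{if }2^{-j\theta}t\ge Z^{-2},\ 0\le\delta'\le1 .\label{b3}
\end{align}
\end{lemma}
\begin{proof}
On $I_j$ we have $c2^{-j\theta}\le\bar d\le\kappa$, so \eqref{gauss} gives \eqref{b2}. Note that $g_s\le2^{N/2}g_{s'}$ for $s\le s'\le2s$. Hence all the kernels $S_m(t,x,y)$, $m\in I_j$, are bounded by a single sum $C\sum_ig_{s_i}(x-y)$ of at most $C(1+j)$ terms, with $s_i\in[2^{-j\theta}t,Ct]$. Now \eqref{b1} follows from $(g_s*v)^\sharp\le g_s*v^\sharp$.

If $s\ge Z^{-2}$, then $(g_s*v)^\sharp\le Cg_{2s}*v$. Moreover, by the lower bound in \eqref{two}, $g_{2s}*w\le Cs^{\delta'-1}[w]_{\delta'}$ on $\overline\Omega$ for $w\ge0$. This extends to $x\notin\overline\Omega$, because the point $x'\in\overline\Omega$ nearest to $x$ satisfies $|x'-y|\le2|x-y|$ for all $y\in\Omega$. This proves \eqref{b3}.
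\end{proof}

\begin{proposition}\label{apriori}
For every $r\ge0$, $\sup_{t<T}\|u(t)\|_{\X_r}\le C_r$.
\end{proposition}
\begin{proof}
For $T'<T$, let
\[
n_j=\sup_{t\le T'}|u(t)|_j,\qquad\Sigma(T')=\sum_{j\ge0}2^{jR}n_j .
\]
Since $u$ is continuous in $\X_{R+1}$, the function $\Sigma$ is finite and continuous. Also $\Sigma(0)\le C\|\uo\|_{\X_R}$, whatever the value of $Z$. We shall prove that, for large $Z$ and with $C$ independent of $Z$ and $T'$,
\begin{equation}\label{boot}
\Sigma(T')\le Z\quad\Longrightarrow\quad\Sigma(T')\le CZ^{3/4}.
\end{equation}
Using \eqref{delta}, fix $\mu>\la$ with $(\mu+\theta)(1-\delta)<1$. Then fix $\e>0$ with $\e R\le\delta_0/4$ and $\e(\mu+\theta)\le1/2$. Assume that $\Sigma(T')\le Z$.

We have $f\le f^+:=\mc Bu+Q$, where $Q(m)=\int_0^{m/2}k(m-s,s)u(m-s)u(s)\,ds$. If $m\in I_j$, $j\ge1$, and $s\le m/2$, then $m-s\in I_{j-1}\cup I_j$, while $s$ lies in a block of index less than $j$. Hence
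\begin{equation}\label{gain}
|\mc Bu|_j\le CZ,\qquad|Q|_0\le Cn_0^2,\qquad|Q|_j\le C2^{j\la}(n_j+n_{j-1})\sum_{i<j}n_i .
\end{equation}

\emph{Step 1: large masses.} By \eqref{gain}, $|f^+|_j\le CZ^2$. Only masses $m\ge2^{j-2}$ produce a gain in $I_j$, $j\ge1$, apart from the smaller coagulation partner, and $M_0\le Z$. So Lemma \ref{mom} gives $\int_{I_j}\|f^+\|_1dm\le C_r2^{-jr}Z$ for every $r$. The geometric mean of \eqref{b1} and \eqref{b2}, with weights $1-1/N$ and $1/N$, then yields
\[
|S(t)f^+|_j\le C_r2^{-jr}Z^2t^{-1/2}\quad\text{for every }r .
\]
Also $|S(t)\uo|_j\le\int_{I_j}\|\uo(m)\|_\infty dm\le C_r2^{-jr}$. By \eqref{duh},
\begin{equation}\label{tail}
n_j\le C_r2^{-jr}Z^2\quad\text{for all }j\text{ and }r .
\end{equation}
Taking $r=R+1+2/\e$, we obtain
\begin{equation}\label{tail2}
\sum_{2^j>Z^\e}2^{jR}n_j\le C .
\end{equation}

For the other blocks we use \eqref{duh} only on the time interval $[\max\{0,t-\tau\},t]$, with $\tau$ depending on the block. If $t\le\tau$, the initial term is at most $C2^{-j}$. Otherwise we estimate it by \eqref{b3}. The integral is estimated by \eqref{b1} and \eqref{gain}. Put
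\[
H_j=Z^{1/2}+n_0+\dots+n_j\le2Z .
\]

\emph{Step 2: the first block.} Let $\phi$ be the indicator of $I_0$ and $n=\int_{I_0}u\,dm$. The coagulation term in \eqref{weak} is nonpositive, so \eqref{tail2} gives
\[
\int\phi f\,dm\le C\int\w m^Ru\,dm\le C(n+Z^{\e R}\rho+1).
\]
By Lemmas \ref{pot}, \ref{barrier} and \ref{mom}, $[n]_{\delta_0}\le CZ^{\delta_0/4}$. Take $\tau=c/H_0$, where $c\in(0,1)$ is a small constant. For large $Z$ we have $\tau\ge Z^{-2}$. Since $n_0^2+Z\le H_0^2$,
\[
n_0\le C+C(H_0/c)^{1-\delta_0}Z^{\delta_0/4}+CcH_0 .
\]
Choosing $c$ with $Cc\le1/2$, we conclude that $H_0\le CZ^{1/2}$.

\emph{Step 3: intermediate masses.} Let $j\ge1$ and $2^j\le Z^\e$, and take $\tau=c2^{-j\mu}/H_{j-1}$. For large $Z$ we have $2^{-j\theta}\tau\ge\frac c2Z^{-3/2}\ge Z^{-2}$. We use $\int_{I_j}u\,dm\le2^{1-j}\rho$, the bound \eqref{delta}, and the inequalities $n_{j-1}\le H_{j-1}$ and $Z\le H_{j-1}^2$. They give
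\[
n_j\le C2^{-j}+C(1+j)2^{-j}\big(2^{j(\mu+\theta)}H_{j-1}/c\big)^{1-\delta}+Cc(1+j)2^{-j(\mu-\la)}(n_j+2H_{j-1}).
\]
For small $c$, independent of $j$, the coefficient of $n_j$ on the right is at most $1/2$. By the choice of $\mu$, there is then $\eta>0$ such that $n_j\le C2^{-j\eta}H_{j-1}$. Hence
\[
H_j\le H_0\prod_{i\ge1}(1+C2^{-i\eta})\le CZ^{1/2}.
\]
Together with \eqref{tail2}, this gives $\Sigma(T')\le CZ^{\e R+1/2}+C$, and \eqref{boot} follows.

\emph{Step 4: conclusion.} Fix $Z$ so large that $CZ^{3/4}<Z$ and $\Sigma(0)<Z$. By continuity, $\Sigma<Z$ on $[0,T)$, so \eqref{tail} holds for all $T'<T$. Covering $\overline\Omega$ by $CZ^N$ balls of radius $1/Z$, we get $\int_{I_j}\|u(t,m)\|_\infty dm\le CZ^Nn_j$. Summation over $j$ completes the proof.
\end{proof}

\subsection{The existence result}
\begin{theorem}\label{global}
Let $N\ge1$, and assume (P) and (D).
\begin{enumerate}
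\item[(a)] If (S) and one of (i)--(iii) hold, then every solution given by Theorem \ref{local} is global.
\item[(b)] If (i) or (ii) holds, then, without assuming (S), for every $\uo\in\X_{\infty,+}$ there is a unique regular solution on $[0,\infty)$. It conserves mass. If $k$ is independent of $t$, it is a classical solution in each $\X_r$ for $t>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Restart the solution at a positive time, and combine Proposition \ref{apriori} with the blow-up alternative.

(b) Set $a$ to zero for $m>n$, and $k$ to zero for $m+s>n$. The truncated reaction terms are locally Lipschitz from $\X_0$ to every $\X_r$. So the contraction argument gives a regular solution $u^n$, which continues as long as it is bounded in $\X_0$. By Proposition \ref{apriori}, $u^n$ is global and is bounded in $C([0,T],\X_r)$, for all $r$ and $T$, uniformly in $n$. Hence it solves the untruncated equation up to an error of order $1/n$ in each $\X_r$.

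Let $n'>n$, $z=u^n-u^{n'}$ and $\phi=1+m^R$. We multiply the equation for $z$ by $\phi\operatorname{sgn}z$, integrate, and use Kato's inequality and \eqref{weak}. Fragmentation contributes at most $\int\beta_0\w m^la|z|\,dm\le C\int\phi|z|\,dm$. Since $\la\le1$, coagulation contributes at most
\[
\frac12\iint k\,[\phi(m+s)-\phi(m)+\phi(s)]\,|z(m)|\,(u^n+u^{n'})(s)\,ds\,dm\le C\|u^n+u^{n'}\|_{\X_{R+1}}\int\phi|z|\,dm .
\]
By Gr\"onwall's lemma, $\int\phi\|z\|_1dm\le C/n$ on $[0,T]$. The same computation proves uniqueness.

It follows that the difference of the reaction terms for $u^n$ and $u^{n'}$ is of order $1/n$ in $L_1(\Omega\times\R_+)$. It is also bounded in each $\X_r$. By \eqref{gauss}, with $\sigma=1/(N+1)$,
\begin{equation}\label{interp}
\|S_m(t)v\|_X\le C\w m^\theta t^{-1/2}\|v\|_1^\sigma\|v\|_X^{1-\sigma}.
\end{equation}
Now \eqref{duh} and H\"older's inequality show that $(u^n)$ is a Cauchy sequence in each $C([0,T],\X_r)$. Its limit is a regular solution, and conserves mass by \eqref{test}.

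Finally, \eqref{gauss} gives $\|L_mS_m(t)\|\le C/t$ uniformly in $m$, so $S$ is analytic in $\X_r$. Thus $u$ is locally H\"older continuous for $t>0$ in each $\X_r$. If $k$ is independent of $t$, then so is $f$, and $u$ is classical by \cite[Section 4.3]{Pa}.
\end{proof}

\begin{remark}
Part (b) also holds for $\Omega=\R^N$. Add $\sup_xd\le\kappa\inf_xd$ to (D), and let $X$ consist of the continuous functions with $\|v\|_X=\int\sup_{|y-x|\le1}|v(y)|\,dx<\infty$. The bounds \eqref{gauss}--\eqref{harn} hold on $\R^N$. They show that the $S_m(t)$ are uniformly bounded on $X$ and satisfy \eqref{interp}. Only the covering in Step 4 has to be replaced. Once $Z$ is fixed, \eqref{tail} and Lemma \ref{mom} give $\|f^+\|_{\X_0}\le C\|u\|_{\X_R}$ and $\int\w m^r\|f^+\|_1dm\le C_r$. Hence, by \eqref{duh}, \eqref{interp} and H\"older's inequality,
\[
\sup_{t\le T'}\|u\|_{\X_r}\le C_r\Big(1+\sup_{t\le T'}\|u\|_{\X_R}^{1-\sigma}\Big).
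\]
We use this first for $r=R$, and then for all $r$.
\end{remark}

\begin{remark}
The proof of (b) is unchanged if $dm$ is the counting measure on $\mathbb N$, with the diagonal in \eqref{weak} given weight $1/2$. The bound on $\beta$ then holds with $l=1$ whenever $b$ is independent of $x$. So the existence, uniqueness and mass conservation statements of \cite[Theorem 1]{Bo} hold in all dimensions, for solutions in our sense.
\end{remark}

\section{Blow-up in the diffusion case}\label{secblow}
Our examples use the disjoint mass windows $W_j=[2^j,3\cdot2^{j-1}]$, $j\ge-1$, which satisfy $W_j+W_j=W_{j+1}$. Let $k=k_j(t,x)$ on $W_j\times W_j$ and $k=0$ elsewhere, and let $L_m=L^{(j)}$ be independent of $m\in W_j$. For a regular solution put $v_j=\int_{W_j}u\,dm$. Dropping the gain from fragmentation, we obtain, in the mild sense,
\begin{equation}\label{chain}
\p_tv_j\ge L^{(j)}v_j-\bar a_jv_j-k_jv_j^2+\tfrac12k_{j-1}v_{j-1}^2,\qquad\bar a_j=a_1(3\cdot2^j)^{\bar\gamma},
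\end{equation}
with $k_{-2}=0$. Each of these scalar inequalities obeys the comparison principle, so it suffices to construct subsolutions.

\subsection{One stage of the cascade}
Let $N\ge2$ and $\bar\gamma>0$. We distinguish two cases:
\[
\text{I. }\ \nu:=\la+\theta-1>0,\qquad\qquad\text{II. }\ \nu:=\la+\theta-1-\bar\gamma>0 .
\]
For a large integer $p$, put
\[
J=2^p,\qquad\eta=J^{-\bar\gamma}\le\tfrac1{12},\qquad\e=J^{-(\bar\gamma+\theta)/2}\le\tfrac1{10},\qquad t_*=\tfrac34+2\eta .
\]
Let $D_i=2^{-i\theta}$, except that $D_1=\e^2$ in Case I. Let $B_r$ be the ball of radius $r$ centred at $0$. On a domain containing $\overline B_1$, with the Neumann condition, consider nonnegative solutions of
\begin{equation}\label{stage}
\p_tv_i\ge D_i\Delta v_i-v_i-K_iv_i^2+F_i,\qquad F_{i+1}=\tfrac12K_iv_i^2,\qquad0\le i<p,
\end{equation}
with $F_0\ge0$.

\begin{lemma}\label{onestage}
If $p$ is large enough, then there are $c_p>0$ and bounded continuous functions $K_i(t,x)\ge0$, independent of $t$ in Case II, with the following property. If $F_0\ge1$ on $[0,\bar t]\times B_1$, where $\bar t\ge1$, then $v_0(1,0)\ge c_p$ and $F_p\ge J^{2\bar\gamma-\la}$ on $[t_*,t_*+\eta]\times B_\e$. In Case II the latter bound holds on $[t_*,\bar t]\times B_\e$.
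\end{lemma}
\begin{proof}
Fix $\sigma\in(0,1]$ with $\sigma(\bar\gamma+\theta)\le\nu$, so that $\e^\sigma\ge J^{-\nu/2}$. The constants $c,c_1,c_2$ below are independent of $p$. All cut-off functions are smooth, with values in $[0,1]$.

\emph{Capture in a small ball.} Since $N\ge2$, the function $H=(\e^2+|x|^2)^{\sigma/2}$ satisfies
\[
\Delta H\ge\sigma^2H/(\e^2+|x|^2).
\]
Let $K_0=\frac{\sigma^2}{156}\e^{-2-\sigma}\chi(x)$, where $\chi=1$ on $B_{4\e}$ and $\chi=0$ outside $B_{5\e}$. On $B_{5\e}$ we have $H\le6\e^\sigma$ and $\e^2+|x|^2\le26\e^2$. Hence $K_0H^2\le\Delta H$ everywhere. Let $\zeta(t,x)$ be a cut-off that vanishes at $t=0$ and for $x$ outside $B_1$, is independent of $x$ on $B_{1/2}$, and equals $1$ on $[\frac12,\infty)\times B_{1/2}$. For $\underline v=c_1\zeta H$ with $c_1\le1$ we get
\[
\p_t\underline v-\Delta\underline v+\underline v+K_0\underline v^2\le Cc_1,
\]
with $C$ independent of $\e$. So $\underline v$ is a subsolution if $c_1$ is small. Therefore $v_0\ge c_1\e^\sigma$ on $[\frac12,\bar t]\times B_{1/2}$, and
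\[
F_1\ge g:=c\,\e^{\sigma-2}\quad\text{on }[\tfrac12,\bar t]\times B_{4\e}.
\]

\emph{Storage and release (Case I only).} Let $\zeta_1(t)=4t-2$ on $[\frac12,\frac34]$ and $\zeta_1(t)=e^{-(t-3/4)/\eta}$ for $t\ge\frac34$. Let $\zeta_2$ be a cut-off supported in $B_4$ and equal to $1$ on $B_3$. Put
\[
\underline v=c_2g\,\zeta_1(t)\zeta_2(x/\e),\qquad K_1=\chi_1(t)/(c_2g\eta),
\]
where $\chi_1=0$ for $t\le\frac34$ and $\chi_1=1$ for $t\ge\frac34+\eta$. For $t>\frac34$ we have $\p_t\underline v+K_1\underline v^2\le0$. All the other terms are bounded by $Cc_2g$, because $D_1=\e^2$. So $\underline v$ is a subsolution on $[\frac12,1]$ if $c_2$ is small, and
\[
F_2\ge c\,g/\eta\quad\text{on }[\tfrac34+\eta,\tfrac34+3\eta]\times B_{3\e}.
\]

\emph{Growth in place.} For each remaining $i$ we take $K_i$ to be a large constant. Suppose that $F_i\ge g'$ on $[t',t'']\times B_r$. Let $\zeta$ be a cut-off that vanishes at $t'$ and outside $B_r$, and equals $1$ on $[t'+\eta/p,\infty)\times B_{r-\e/p}$. For
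\[
\underline v=\big((1-1/p)g'/K_i\big)^{1/2}\zeta,
\]
the quadratic term is at most $(1-1/p)g'$, and the linear terms tend to $0$ as $K_i\to\infty$. So $\underline v$ is a subsolution for large $K_i$, and $F_{i+1}\ge\frac12(1-1/p)g'$ on the smaller cylinder. There are at most $p$ such steps. Together they delay the initial time by at most $\eta$, reduce the radius by at most $\e$, and multiply the lower bound by at least $1/(4J)$.

On the required cylinder we thus have $F_p\ge cg/(\eta J)$ in Case I, and $F_p\ge cg/J$ in Case II. In both cases this reads
\[
F_p\ge cJ^{2\bar\gamma-\la}J^\nu\e^\sigma\ge cJ^{\nu/2}J^{2\bar\gamma-\la},
\]
and it remains to take $p$ large.
\end{proof}

\subsection{The blow-up result}
\begin{theorem}\label{blow}
Let $N\ge2$, let $\Omega$ be as in (D), and let $\la,\theta\ge0$ satisfy $\la+\theta>1$. Let $a,b$ be any coefficients satisfying (A2) and $a\le a_1\w m^{\bar\gamma}$. Then there are a smooth coefficient $d=d(m)\asymp\w m^{-\theta}$, a kernel
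\[
k\le\w m^{\la/2}\w s^{\la/2}\le(1+m+s)^\la,
\]
and a bounded, $x$-independent $\uo\ge0$ with compact support in $m$, for which there is no global regular solution. If $\la+\theta>1+\bar\gamma$, then $k$ can be taken independent of $t$ and $d$ non-increasing, with $d\equiv1$ if $\theta=0$.
\end{theorem}
\begin{proof}
Increasing $\bar\gamma$ slightly, we may assume that $\bar\gamma>0$. We use Case II of Lemma \ref{onestage} for the last assertion and Case I otherwise. Assume that $0\in\Omega$, and choose $r_0$ with $\overline B_{r_0}\subset\Omega$ and $a_1(3J)^{\bar\gamma}r_0^2\le1$. Let $\Lambda$ be an upper bound for the $K_i$, and put
\[
r_n=r_0\e^n,\quad\tau_n=r_0^2\eta^n,\quad f_n=\Lambda J^{-n\la}\tau_n^{-2},\quad t_0=0,\quad t_{n+1}=t_n+t_*\tau_n,\quad T=2r_0^2 .
\]
Then $t_n+\tau_n\le T$, $r_n^2/\tau_n=J^{-n\theta}$ and $f_{n+1}=J^{2\bar\gamma-\la}f_n$. For $j=np+i$ with $0\le i<p$, define
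\[
d=J^{-n\theta}D_i\ \text{ on }W_j,\qquad k_j(t,x)=\frac{J^{n\la}}\Lambda K_i\Big(\frac{t-t_n}{\tau_n},\frac x{r_n}\Big)\le2^{j\la}.
\]
Put $d=1$ for $m\le1$, and interpolate smoothly and monotonically between the windows. For these $j$ we have $\bar a_j\tau_n\le1$. So, by \eqref{chain}, the functions $v_{np+i}/(\tau_nf_n)$ satisfy \eqref{stage} in the variables $((t-t_n)/\tau_n,x/r_n)$, with
\[
F_0=\frac{k_{np-1}v_{np-1}^2}{2f_n}.
\]

Let $\uo=4E$ on $W_{-1}$ and $\uo=0$ elsewhere, and let $k_{-1}=1/E$. Suppose that there is a global regular solution. By comparison, $v_{-1}\ge Ee^{-(1+\bar a_{-1})t}$. So for large $E\ge1$ we have $\frac12k_{-1}v_{-1}^2\ge f_0$ on $[0,T]\times\Omega$. By induction, Lemma \ref{onestage} gives $\frac12k_{np-1}v_{np-1}^2\ge f_n$ on $[t_n,t_n+\tau_n]\times B_{r_n}$ in Case I, and on $[t_n,T]\times B_{r_n}$ in Case II. Consequently,
\[
\|u(t_n+\tau_n)\|_{\X_\la}\ge J^{n\la}v_{np}(t_n+\tau_n,0)\ge c_p\Lambda/\tau_n\to\infty .
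\]
This contradicts the continuity of $u$ on $[0,T]$.
\end{proof}

Taking $a=0$ shows that, for $N\ge2$, the threshold $\la+\theta=1$ in Theorem \ref{global}(b) is sharp already for time-independent coefficients. In particular, for $\theta=0$ all problems in our class are globally solvable if and only if $\la\le1$.

If $a=m^\gamma$ and $b=2/s$ with $\gamma>\la/2$, then the examples satisfy (S) with $q=\la/2$, and $\tau_{\max}<\infty$ in Theorem \ref{local}. Hence the threshold in Theorem \ref{global}(a) is sharp for each such $\gamma$ if time-dependent kernels are admitted. The case $\theta=0$ also shows that (iii) cannot be extended to $\la>1+\gamma$.

\section{The advection case}\label{secadv}
\begin{theorem}\label{adv}
Let $\Omega=\R^N$, $N\ge1$, and $L_m=-\omega(x,m)\cdot\nabla$.
\begin{enumerate}
\item[(a)] If $\omega$ is independent of $m$, and (S) and (P) hold with $\la<1+\gamma$, then every solution given by Theorem \ref{local} is global.
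\item[(b)] For any $a,b$ as in Theorem \ref{blow}, there are a bounded Lipschitz field $\omega=w(m)e_1$, a time-independent kernel $k\le1$ and $\uo\in\X_{\infty,+}$ for which there is no global regular solution.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) Suppose that $T=\tau_{\max}<\infty$. We may assume that $u$ is regular. Along each trajectory of $\omega$ we have $\frac d{dt}u=f$, so $\rho$ is constant there. Then \eqref{strong} bounds the high moments, and \eqref{weak} with $\phi=1$ bounds $M_0$. Thus $\int\w m^ru\,dm\le C_0$ on $[0,T)\times\R^N$.

Let $\tau$ be the existence time of Theorem \ref{local} for data of norm at most $C_0+1$, and fix $t_0<T$ with $T-t_0<\tau$. By dominated convergence,
\[
\int\w m^r\sup_{x\in O}u(t_0,x,m)\,dm\le C_0+1
\]
whenever $O$ is a sufficiently small ball about a given point, or the complement of a sufficiently large ball. Finitely many such sets cover $\R^N$. For each of them, let $u_O$ be the solution with the value $\min\{u(t_0),\sup_Ou(t_0)\}$ at time $t_0$. It is bounded in $\X_r$ on $[t_0,T]$.

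Along a trajectory that lies in $O$ at time $t_0$, the difference $z=u-u_O$ vanishes initially. By \eqref{half} and (S), on compact subintervals of $[t_0,T)$ it satisfies
\[
\frac d{dt}\int\w m^r|z|\,dm\le\int\big(C\w m^q-\tfrac12a\big)\w m^r|z|\,dm\le C\int\w m^r|z|\,dm .
\]
So $z=0$ along this trajectory. Hence $\|u\|_{\X_r}\le\sum_O\|u_O\|_{\X_r}$ is bounded, which is a contradiction.

(b) We use the windows $W_j$ with $j\ge0$, and work on the $x_1$-axis. Put $b_*=2^{\bar\gamma+1}$, $L=4e^5b_*$ and $E_j=E_0b_*^j$, with $E_0$ so large that $L\bar a_{j+1}\le E_j$ for all $j$. Let $w=L^{-j}$ on $W_j$, interpolated linearly. Define
\[
y_0=t_0=0,\qquad y_{j+1}=y_j+\frac{L^{-j}}{E_j},\qquad t_{j+1}=t_j+\frac{1+L}{E_j}\le T:=\frac{2(1+L)}{E_0}.
\]
Let $k_j=k_j(x_1)\in[0,1]$ be continuous, vanish outside $(y_j,y_{j+1})$, and equal $1$ on the middle half of this interval. Choose $\uo$ so that $v_0(0)\ge E_0e^{\bar a_0T}$ on $[-T,0]$.

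Suppose that there is a global regular solution. We claim that $v_j\ge E_j$ at $y_j$ for $t\in[t_j,T]$. For $j=0$ this follows from \eqref{chain}. Assume it for $j$. A characteristic of $v_j$ crosses $[y_j,y_{j+1}]$ in time $1/E_j$, and $E_je^{-2E_jt}$ is a subsolution along it. So $v_j\ge e^{-2}E_j$ on this interval for $t_j+1/E_j\le t\le T$. A characteristic of $v_{j+1}$ crosses the same interval in time $L/E_j$, and $k_{j+1}=0$ there. Therefore, at $y_{j+1}$ and for $t\in[t_{j+1},T]$,
\[
v_{j+1}\ge e^{-1}\cdot\tfrac12e^{-4}E_j^2\cdot\frac L{2E_j}=E_{j+1}.
\]
This proves the claim. Since $E_j\to\infty$, it contradicts $u(T)\in\X_0$.
\end{proof}

\section{Conclusion}
Local classical solvability under strong fragmentation does not require the transport to be independent of the mass. Global solvability does depend on the transport. For mass-independent transport, it holds in the range $\la<1+\gamma$ known from the homogeneous theory. For mass-dependent diffusion in dimensions $N\ge2$, the threshold is $\la+\theta=1$, and the endpoint is included for uniformly elliptic diffusion. For mass-dependent advection, even bounded kernels can produce blow-up.

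Several questions remain open. We have not decided the case $\la+\theta=1$ with $\theta>0$ and $N\ge2$, where the proof of Lemma \ref{mom} would need the potential $V$ to be small. Our examples use kernels that depend on $x$, and also on $t$ if $1<\la+\theta\le1+\bar\gamma$. So kernels of a more special form may admit a wider range. We also do not determine the threshold for diffusion when $N=1$. Finally, the global results assume a polynomially bounded fragmentation rate and a bounded diffusion coefficient, neither of which is needed in the local theory.

\end{document}
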